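\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\1{\mathbf{1}}
\def\e{\mathbf{e}}\def\ep{\varepsilon}
\def\HL{$(\mathscr{L})$}\def\HI{$(\mathscr{I})$}

\title{Coming down from infinity in the spatial $\Lambda$-Fleming-Viot process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the genealogy of the spatial $\Lambda$-Fleming-Viot process, on $\R^d$ and on the torus, under the sole integrability condition that an ancestral lineage be a L\'evy process. When the impacts of events do not concentrate near one, we give an explicit necessary and sufficient condition for the genealogy to come down from infinity. We also determine the density of ancestors at all times, up to constant factors in size and in time. For $d\geq3$ the condition is Schweinsberg's condition for the $\Lambda$-coalescent obtained by forgetting space. For $d=1,2$ that condition can give the wrong answer, and a capacity correction is needed. For events of full impact we show that the critical phase of Freeman's Segregated $\Lambda$-coalescent occurs in the Euclidean model, and we compute the critical time.
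\end{abstract}

\section{Introduction}

A coalescent comes down from infinity if an infinite sample has only finitely many ancestors at each positive time in the past. For the $\Lambda$-coalescents of \cite{DK,Pi,Sa} this phenomenon is well understood. Schweinsberg \cite{Sc} found a necessary and sufficient condition, Bertoin and Le Gall \cite{BL} recast it as an integral test, and Berestycki, Berestycki and Limic \cite{BBL} found the speed of descent.

For a population living in a continuum, the counterpart of the $\Lambda$-coalescent is the genealogy of the spatial $\Lambda$-Fleming-Viot process (S$\Lambda$FV) of \cite{Et,BEV}. The original construction makes each ancestral lineage jump at a finite rate. Some lineages are then left untouched, and the genealogy cannot come down from infinity. Freeman \cite{Fr} drew attention to this obstruction and to its source, which is the compensation needed by general L\'evy processes in $\R^d$. He avoided it by replacing Euclidean balls with a nested family of cells, and classified the behaviour of the resulting Segregated $\Lambda$-coalescent.

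In this article we treat the Euclidean model itself, with compensated lineages allowed, and prove the analogue of Schweinsberg's theorem. The model is defined in Section \ref{modelsec} and the main results are in Section \ref{ressec}. Sections \ref{lamsec}--\ref{othersec} draw comparisons with other coalescents, and Section \ref{outsec} outlines the proofs.

\medskip\noindent\textbf{Notation.} We write $B(z,r)$ for an open ball and $v_r$ for its volume. Cubes are translates of $[0,b)^d$. The letters $c,C$ denote positive finite constants which may change from line to line, and $\asymp$ means equality up to such constants. A function on $\R^d$ is \emph{unimodal} if it is a non-negative, non-increasing function of $|x|$.

\subsection{The S$\Lambda$FV coalescent}\label{modelsec}

Let $E$ be $\R^d$ or $\T^d=\R^d/\Z^d$, where $d\geq1$. Let $\nu(dr,du)$ be a measure on $(0,\infty)\times(0,1]$, carried by $\{r\leq1/4\}$ if $E=\T^d$. The \emph{events} $(t,z,r,u)$ form a Poisson process of intensity $dt\,dz\,\nu(dr,du)$, with time running into the past. We call $r$ the radius of the event and $u$ its impact.

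Ancestral lineages are grouped into blocks, and each block has a position in $E$. At an event, each block in $B(z,r)$ is \emph{marked} with probability $u$, independently. The marked blocks, if there are any, merge into one block, which is placed at a uniform \emph{parent point} of $B(z,r)$. Thus a given lineage is marked at rate
\[\mu(dr,du)=u\,v_r\,\nu(dr,du).\]
The setting of \cite{BEV} is that $\mu$ is finite. We assume only that the jumps of a lineage form a non-zero L\'evy measure:
\begin{itemize}
\item[\HL] $\displaystyle 0<\int(1\wedge r^2)\,d\mu<\infty$.
\end{itemize}

Call $\nu$ \emph{elementary} if it is finite and has bounded radii. The rule above then defines a Markov process for any countable family of lineages: give each lineage its own coins, and let a block use the coins of its member of least index. Any subfamily of lineages evolves by the same rule, even conditionally on the events. We refer to this as \emph{consistency}.

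Our sample is a Poisson process of unit intensity on $E\times(0,\infty)$, enumerated in a fixed measurable way. Its point $(x,l)$ starts a lineage at $x$ with \emph{level} $l$. For general $\nu$, let $\nu_k$ be the restriction of $\nu$ to $\{1/k<r\leq k,\ u>1/k\}$, which is elementary. We always take $k\geq2$ large enough that $\nu_k\neq0$.

\begin{theorem}\label{existthm}
Fix finitely many times. The joint laws, under $\nu_k$, of the sample and of the positions and partitions of the lineages at these times are tight in the product topology. They converge as $k\to\infty$ if
\begin{equation}\label{uniq}
\int_{r\leq1}u\,v_r\,d\mu<\infty,
\end{equation}
which is always the case when $d\geq2$.
\end{theorem}

We call the limit the S$\Lambda$FV coalescent. If $d=1$ and \eqref{uniq} fails, we do not prove that the limit is unique, and our results hold for every subsequential limit.

For $n\in(0,\infty]$, let $N^n_t(A)$ be the number of blocks which lie in $A\subseteq E$ at time $t$ and contain a lineage of level at most $n$. Set
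\[D_n(t)=\E\big[N^n_t([0,1)^d)\big],\qquad N_t=N_t^\infty,\qquad D(t)=D_\infty(t).\]
So $D_n(t)$ is the density of ancestors of a Poisson sample of intensity $n$.

\begin{defn}
The coalescent comes down from infinity if, for every $t>0$, the measure $N_t$ is almost surely finite on bounded sets.
\end{defn}

On the torus this says that the total number of ancestors is finite.

\subsection{The phase transition}\label{ressec}

For $q,s,\lambda>0$ and $\rho\geq0$ define
\begin{gather*}
\varphi(q,\rho)=\int_{r>\rho}(1\wedge q\,u\,v_r)\,d\mu,\qquad
h(s)=\int\Big(1\wedge\frac{r^2}{s^2}\Big)d\mu,\\
\Gamma(\lambda,\rho)=d\int_\rho^\infty\frac{\lambda}{\lambda+h(s)}\,\frac{ds}{s\,v_s}\quad(\rho>0),\qquad \Gamma(\lambda,0)=\infty.
\end{gather*}
Say that $\lambda$ is \emph{admissible} for $q$ if there is some $\rho\geq0$ such that
\begin{equation}\label{adm}
\varphi(q,\rho)\leq\lambda\quad\text{and}\quad\Gamma(\lambda,\rho)\geq q.
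\end{equation}
Our rate function is
\[\gamma(q)=\inf\{\lambda>0\,;\,\lambda\text{ is admissible for }q\}.\]
It is positive, finite and non-decreasing (Lemma \ref{gamlem}).

One should read $\gamma(q)$ as the rate at which a block merges when the density of blocks is $q$. An event that marks a given block marks about $quv_r$ others, which accounts for $\varphi$. However, small events can only merge blocks that have first come close together. The function $h$ is, up to constants, the Pruitt function \cite{Pr} of a lineage, and $1/\Gamma(\lambda,\rho)$ measures the volume within distance $\rho$ of its path over time $1/\lambda$. If $\Gamma(\lambda,\rho)\geq q$, then a block comes within $\rho$ of only $O(1)$ others in this time, however frequent the events of radius at most $\rho$ may be.

For necessity we use the following condition on the impacts.
\begin{itemize}
\item[\HI] There are $\theta\in(0,1]$ and $A<\infty$ such that, for all Borel $I\subseteq(0,\infty)$,
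\[\int_{r\in I,\,u>1/2}(1-u)^{-\theta}\,d\mu\leq A\,\mu(r\in I,\,u>1/2).\]
\end{itemize}
It holds if the impacts are bounded away from one, or have a fixed Beta law. It places no restriction on the radii or on small impacts.

\begin{theorem}\label{phasethm}
Consider the condition
\begin{equation}\label{test}
\int_1^\infty\frac{dq}{q\,\gamma(q)}<\infty.
\end{equation}
\begin{itemize}
\item If \eqref{test} holds, then $D(t)<\infty$ for all $t>0$.
\item If \eqref{test} fails and {\HI} holds, then for each $t>0$, almost surely, every non-empty open set contains infinitely many blocks at time $t$.
\end{itemize}
In particular, under {\HI} the S$\Lambda$FV coalescent comes down from infinity if and only if \eqref{test} holds.
\end{theorem}

The same function gives the speed. For $n<\infty$ define $V_n(t)\in(0,n]$ by
\[\int_{V_n(t)}^n\frac{dq}{q\,\gamma(q)}=t,\]
and let $V_\infty=\sup_nV_n$, which is finite at positive times precisely when \eqref{test} holds.

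\begin{theorem}\label{speedthm}
Let $E=\R^d$ and assume {\HI}. There is $C$, depending only on $d,\theta,A$, such that for all $n\in(0,\infty]$ and $t>0$,
\[C^{-1}V_n(Ct)\leq D_n(t)\leq C\,V_n(t/C).\]
The upper bound holds without {\HI}, with $C$ depending only on $d$. If $E=\T^d$, the same statements hold for $n=\infty$ with $1+V_\infty$ in place of $V_\infty$.
\end{theorem}

No regular variation is assumed, and the constants are uniform in $\nu$.

\begin{example}\label{powerex}
Let $\mu(dr)=r^{-1-\alpha}dr$ on $(0,1/4]$ and $u=r^\beta/2$, where $\alpha\in(0,2)$ and $\beta\geq0$. As $t\downarrow0$,
\[D(t)\asymp\begin{cases}t^{-(d+\beta)/\alpha}&\text{if }\alpha<d+\beta,\\ t^{-1/\alpha}&\text{if }d=1\text{ and }\alpha\geq1+\beta.\end{cases}\]
For $d=1$ and $\beta\in(0,1)$ the exponent jumps at $\alpha=1+\beta$.
\end{example}

\subsection{Comparison to the $\Lambda$-coalescent}\label{lamsec}

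Suppose that, on the torus, the blocks were scattered uniformly before every event. Each would then be marked with probability $uv_r$. The result would be the $\Lambda$-coalescent for which $\Lambda$ is the image of $(uv_r)^2\nu$ under $(r,u)\mapsto uv_r$. By \cite{Sc,BL}, when this measure is finite, that coalescent comes down from infinity if and only if
\begin{equation}\label{mf}
\int_1^\infty\frac{dq}{\psi(q)}<\infty,\qquad\text{where }\psi(q)=\int\big(e^{-quv_r}-1+quv_r\big)\,d\nu .
\end{equation}

\begin{cor}\label{mfcor}
If $d\geq3$ then $q\gamma(q)\asymp\psi(q)$, with absolute constants. Hence, under {\HI}, the S$\Lambda$FV coalescent comes down from infinity if and only if \eqref{mf} holds. For $d=1$ and for $d=2$ there is a measure $\nu$ with $u\equiv1/2$ which satisfies \eqref{uniq} and \eqref{mf}, but whose coalescent does not come down from infinity.
\end{cor}

\subsection{Connections to the Segregated $\Lambda$-coalescent}

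In the model of \cite{Fr}, an event captures every lineage in its cell. That model has a critical phase, in which the time of descent is random but has a deterministic upper bound. Theorem \ref{phasethm} rules out such a phase under {\HI}. It does occur when the impact is one.

\begin{theorem}\label{fullthm}
Let $E=\T^d$ and $u\equiv1$, and suppose that $\int r^{2-\eta}d\mu<\infty$ for some $\eta\in(0,1]$. Set
\[t_0=d\Big/\limsup_{\ep\downarrow0}\frac{\mu(r>\ep)}{\log(1/\ep)}\ \in[0,\infty].\]
Then $\P[N_t(\T^d)<\infty]$ equals $1$ for $t>t_0$, and lies in $(0,1)$ for $0<t<t_0$.
\end{theorem}

For instance, take $\mu(dr)=dr/r$ on $(0,1/4]$ and a constant impact $u$. If $u=1$ then $t_0=d$. If $u<1$ then there are infinitely many blocks at every time, because $\gamma(q)\leq\varphi(q,0)=O(\log q)$. Next take $u=1$ and $\mu(dr)=\log\log(1/r)\,dr/r$. Then $t_0=0$ although \eqref{test} fails, so {\HI} cannot be deleted from Theorem \ref{phasethm}. For measures covered by neither {\HI} nor Theorem \ref{fullthm}, we prove only the sufficiency of \eqref{test} and the upper bound on the speed.

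\subsection{Connections to other spatial models}\label{othersec}

The failure to come down from infinity when $\mu$ is finite is discussed in \cite{Fr} and by V\'eber and Wakolbinger \cite[Section 5]{VW}. Lineages of infinite jump rate appear in Berestycki, Etheridge and V\'eber \cite{BeEV}, as scaling limits with constant impact and power law radii. They also appear in the lookdown construction of Etheridge and Kurtz \cite{EK}. To our knowledge, no criterion for coming down from infinity was available at infinite jump rate. The superprocess limits for a rare type obtained in \cite{CE,CP} concern particular scalings of the model, and they suggest the branching picture behind $\psi$.

Limic and Sturm \cite{LS} showed that Schweinsberg's condition persists for $\Lambda$-coalescents with migration on a finite graph. On infinite graphs the total number of ancestors can stay infinite \cite{ABL}; our statements on $\R^d$ concern local finiteness only. Descent from infinity for independently moving particles in a continuum is studied in \cite{EMS,BMS}, and a continuum hierarchical model is constructed in \cite{GH}. In the S$\Lambda$FV the same events cause both motion and merging, so lineages are dependent even before they merge.

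The time $t_0$ is the classical threshold for covering by random balls, see \cite{El,BE}. Exact covering criteria are due to Shepp \cite{Sh} on the circle and Zhou \cite{Zh} in higher dimensions. What Theorem \ref{fullthm} adds is that the motion of the lineages does not shift this threshold.

\subsection{Outline of the proofs}\label{outsec}

Theorems \ref{phasethm} and \ref{speedthm} follow from estimates for elementary measures whose constants do not depend on the measure.

For the upper bound we use the idea of Bramson and Griffeath \cite{BG} that the density of ancestors is small when families are large. We follow the mass of one family forwards in time. Its growth is measured by a quadratic functional built from the merging time of two lineages. This avoids any estimate involving three or more dependent lineages.

For the lower bound the difficulty is that survivors cluster in the regions which large events have missed. We show that if most cubes of side $b$ are occupied, then most cubes of side $mb$ are occupied after a further time of order $\log m/\gamma(b^{-d})$. Keeping only one block per cube removes the clustering, so the step can be repeated. Along doubly exponential scales the errors are summable, and the times add up to the integral in \eqref{test}.

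Theorem \ref{existthm} is proved in Section \ref{existsec} and the main results in Section \ref{mainsec}. Section \ref{fullsec} treats full impact and Section \ref{exsec} verifies Example \ref{powerex}.

\section{Existence of the model}\label{existsec}

Let $\pi_r(y)=v_r^{-2}|B(0,r)\cap B(y,r)|$ be the density of the difference of two independent uniform points of $B(0,r)$. It is unimodal and $\pi_r\leq v_r^{-1}\1_{B(0,2r)}$. Its Fourier transform is $\hat\pi_1(r\xi)$, where $\hat\pi_1$ is the square of the transform of the uniform law on the unit ball. Hence
\begin{equation}\label{ft}
0\leq\hat\pi_1(\xi)\leq C(1\wedge|\xi|^{-d-1}),\qquad \hat\pi_1(\xi)\geq c\ \text{ for }|\xi|\leq1,\qquad1-\hat\pi_1(\xi)\asymp1\wedge|\xi|^2 .
\end{equation}
A single lineage has L\'evy density $\int\pi_r\,d\mu$ and characteristic exponent
\begin{equation}\label{chi}
\chi(\xi)=\int(1-\hat\pi_1(r\xi))\,d\mu\asymp h(1/|\xi|).
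\end{equation}
Two lineages at separation $y$ are merged by events of radius greater than $\rho$ at rate
\[f_\rho(y)=\int_{r>\rho}uv_r\,\pi_r(y)\,d\mu,\]
and we write $f=f_0$. On the torus these functions are periodised.

Let $\nu$ be elementary and consider two lineages at $x$ and $y$. The first jumps alone to $x'$ with rate density
\begin{equation}\label{sym}
\int d\nu\int dz\,\frac{u}{v_r}\,\1_B(x)\1_B(x')\big(1-u\1_B(y)\big),\qquad B=B(z,r),
\end{equation}
which is symmetric in $x,x'$. So the pair, killed when it merges, has a symmetric jump kernel with bounded total rate. The same is true of its difference, whose semigroup is therefore a contraction on both $L^1$ and $L^\infty$.

\begin{proof}[Proof of Theorem \ref{existthm}]
By {\HL} and \eqref{chi}, the displacement of one lineage under $\nu_k$ converges in law. The space of partitions is compact, so we have tightness.

Assume \eqref{uniq}. For $d\geq2$ this follows from {\HL}, since $uv_r\leq Cr^2$ for $r\leq1$. The law of the sample does not depend on $k$, and any finite set of indices lies in a bounded part of the sample with high probability. So it suffices to treat $m$ lineages with independent uniform starting points in a cube, jointly with these points, up to a time $t$.

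For $j<k$ define a hybrid system. In it the events of $\nu_j$ act as usual, and each block also performs an independent compound Poisson motion, with the one-lineage law of $\nu_k-\nu_j$. If the ball of an event contains $\ell$ blocks, then at least two are marked with probability at most $\binom\ell2u^2$, and a given one is marked alone with probability between $u-(\ell-1)u^2$ and $u$. So the jump rates of the hybrid and of the $\nu_k$-coalescent differ in total by at most $3\sum f^{j,k}(x-x')$. Here the sum is over pairs of blocks, and $f^{j,k}$ is the function $f$ of $\nu_k-\nu_j$.

Couple the two systems until they first disagree. Under $\nu_k$, the difference of an unmerged pair keeps a bounded density, by the $L^\infty$ contraction. So the probability of disagreement by time $t$ is at most a constant, independent of $j$ and $k$, times
\[\int_{r\leq1}uv_r\,d(\mu-\mu_j)+(\mu-\mu_j)(r>1),\qquad\mu_j=uv_r\nu_j .\]
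This tends to $0$ as $j\to\infty$.

Now fix $j$ and let $k\to\infty$. The added motions can be coupled so as to converge locally uniformly, in probability. The limiting hybrid is well defined, because each block meets events of $\nu_j$ at a finite rate. Almost surely no block lies on the boundary of the ball of such an event when it occurs. Hence the hybrids converge in law for each $j$, and so do the $\nu_k$-coalescents.
\end{proof}

\begin{lemma}\label{limlem}
Along any convergent subsequence, for each $n<\infty$ and each cube $Q$, both the law and the mean of $N^n_t(Q)$ converge to those of the limit.
\end{lemma}
\begin{proof}
In the limit, almost surely no lineage lies on $\partial Q$ at time $t$. So the claim holds if we count only lineages started in $B(0,R)$, whose number is Poisson with a law not depending on $k$. The remaining lineages contribute at most $n\int_Q\P[|x-Y^k_t|\geq R]\,dx$ to the mean, where $Y^k_t$ is the displacement under $\nu_k$. By tightness this tends to $0$ as $R\to\infty$, uniformly in $k$, and the same bound applies to the limit.
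\end{proof}

\section{Proof of the phase transition}\label{mainsec}

In this section constants depend only on $d$, and also on $\theta,A$ where {\HI} is used. Since $h$ is non-increasing, for $\rho>0$ we have
\begin{equation}\label{gambd}
\frac{\lambda}{\lambda+h(\rho)}\,\frac1{v_\rho}\leq\Gamma(\lambda,\rho)\leq\frac1{v_\rho}.
\end{equation}
In particular, \eqref{adm} implies $v_\rho\leq1/q$.

\begin{lemma}\label{gamlem}
The function $\gamma$ is positive and non-decreasing, and each $\lambda>\gamma(q)$ is admissible for $q$. If $v_s=1/(2q)$ then
\begin{equation}\label{crude}
\mu(uv_r>1/q)\leq\gamma(q)\leq\varphi(q,0)\wedge h(s).
\end{equation}
The rate functions $\gamma_k$ of the measures $\nu_k$ increase to $\gamma$.
\end{lemma}
\begin{proof}
Condition \eqref{adm} is preserved if we increase $\lambda$, decrease $q$ or decrease $\nu$. This gives the monotonicity statements. Under \eqref{adm}, events with $uv_r>1/q$ have $r>\rho$, which gives the first inequality in \eqref{crude}. The second follows by taking $\rho=0$, or by taking $\rho=s$ and using \eqref{gambd}.

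For positivity choose $\rho_0>0$ with $\varphi(q,\rho_0)>0$. If $\lambda<\varphi(q,\rho_0)$, then \eqref{adm} forces $\rho>\rho_0$ and so $\Gamma(\lambda,\rho_0)\geq q$. This fails for small $\lambda$.

Finally let $\lambda>\sup_k\gamma_k(q)$, and choose $\rho_k$ satisfying \eqref{adm} for $\nu_k$. The $\rho_k$ are bounded, so a subsequence converges to some $\rho\geq0$. Fatou's lemma gives $\varphi(q,\rho)\leq\lambda$. Also $\Gamma(\lambda,\rho)\geq q$, by dominated convergence if $\rho>0$ and by definition if $\rho=0$. Thus $\gamma(q)\leq\lambda$.
\end{proof}

We will also use the following fact. If $F$ is unimodal and $x_0,x_1,\ldots\in\R^d$ are at mutual distances at least $b$, then
\begin{equation}\label{pack}
\sum_{i\geq1}F(x_i-x_0)\leq Cb^{-d}\int F .
\end{equation}
Indeed, each of the disjoint balls $B(x_i,b/2)$ contains a ball of radius $b/4$ whose points are all closer to $x_0$ than $x_i$ is.

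\emph{Until Section \ref{finalsec}, we take $E=\R^d$, $\nu$ elementary and $n<\infty$.}

\subsection{Two lineages}

Run two \emph{independent} lineages, each with its own events, and let $Z$ be their difference, started from $y$ under $\P_y$. Whenever one of them jumps at an event whose ball contains the other, \emph{flag} that jump with probability $u$. Let $\zeta$ be the time of the first flagged jump.

Unflagged jumps occur at the rates \eqref{sym}, and flagged jumps at total rate $2f(Z)$. The true pair merges at half this rate. We can therefore construct the true pair so that it agrees with the independent pair on $[0,\zeta)$. At time $\zeta$ it merges if an independent fair coin shows heads, and otherwise it stays in place and starts afresh. We call this the \emph{flag coupling}.

\begin{lemma}\label{pairlem}
Let $\lambda>0$, $\rho\geq0$ and $g=\int_{r>\rho}uv_r\,d\mu$. Let $\e$ be an independent exponential time of rate $\lambda$.
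\begin{enumerate}
\item[(i)] If $\rho>0$ then $\displaystyle\int\P_y[\zeta<\e]\,dy\geq c\Big(\frac g\lambda\wedge\frac1{\Gamma(\lambda,\rho)}\Big)$.
\item[(ii)] $\P_y[\zeta<\e]\leq F(y)$ for a unimodal $F$ with $\displaystyle\int F\leq C\Big(\frac g\lambda+\frac1{\Gamma(\lambda,\rho)}\Big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma(\lambda,\rho)$ and let $R_\lambda$ be the resolvent of $Z$, whose exponent is $2\chi$. Note that $\int f_\rho=g$.

(i) By Plancherel's identity, \eqref{ft} and \eqref{chi},
\begin{equation}\label{energy}
\lambda\langle f_\rho,R_\lambda f_\rho\rangle\leq Cg^2\int\big(1\wedge(\rho|\xi|)^{-d-1}\big)\frac{\lambda}{\lambda+h(1/|\xi|)}\,d\xi\leq Cg^2\,\Gamma .
\end{equation}
For the last step, the integral over $|\xi|\leq1/\rho$ is a constant multiple of $\Gamma$. The rest is at most $C\rho^{-d}\lambda/(\lambda+h(\rho))$, and we use \eqref{gambd}.

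Retain each flagged jump of radius $r>\rho$ with probability $\alpha\in[0,1]$, and let $G$ be the number retained before time $\e$. The jump kernel of the retained jumps is symmetric, as in \eqref{sym}, and has total rate $2\alpha f_\rho$. Lebesgue measure is invariant for $Z$. Hence, with $x=\alpha g/\lambda$,
\[\int\E_y[G]\,dy=2x,\qquad\int\E_y\binom G2dy=\frac{4\alpha^2}{\lambda}\langle f_\rho,R_\lambda f_\rho\rangle\leq Cx^2\Gamma .\]
Now use $\1\{G\geq1\}\geq G-\binom G2$, and choose $\alpha$ so that $x=(g/\lambda)\wedge(C\Gamma)^{-1}$.

(ii) Convolution preserves unimodality, and $Z$ is compound Poisson with a unimodal jump density. So $R_\lambda$ preserves unimodality. The expected number of flagged jumps before $\e$ with $r>\rho$ is $2R_\lambda f_\rho(y)$, which has integral $2g/\lambda$. This settles the case $\rho=0$.

If $\rho>0$, a flagged jump with $r\leq\rho$ cannot precede the first time $T$ at which $|Z|<2\rho$. By \eqref{ft},
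\[\P_0[|Z_\e|<2\rho]\geq v_\rho\,\E_0[\pi_\rho(Z_\e)]=\frac{v_\rho}{(2\pi)^d}\int\frac{\lambda\,\hat\pi_1(\rho\xi)}{\lambda+2\chi(\xi)}\,d\xi\geq c\,v_\rho\Gamma .\]
The Markov property at $T$ then gives $\P_y[T<\e]\leq C(v_\rho\Gamma)^{-1}\P_y[|Z_\e|<4\rho]$. The right side is unimodal in $y$ and has integral at most $C/\Gamma$.
\end{proof}

\subsection{The mass of a family}

We recall the two-type S$\Lambda$FV. Its state is a measurable $w:\R^d\to[0,1]$, which we take to have bounded support. At an event with ball $B$ and impact $u$, let $\bar w$ be the average of $w$ over $B$, and let $\beta$ be a Bernoulli variable of mean $\bar w$. Then $w$ is replaced by
\[w'=(1-u\1_B)\,w+u\beta\1_B .\]
The number of events that change $w$ is dominated by a Yule process, so $(w_t)$ does not explode. Write $M(w)=\int w$ and $M_t=M(w_t)$. An event changes $M$ by $uv_r(\beta-\bar w)$, so $M_t$ is a martingale.

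The duality of \cite[Section 4]{BEV} states that, for almost every $x_1,\ldots,x_m$,
\[\E_w\prod_i(1-w_t(x_i))=\E\prod_X(1-w(X)).\]
Here $X$ runs over the positions at time $t$ of the blocks of the coalescent started from $x_1,\ldots,x_m$. Average over a Poisson sample of intensity $n$ in a box, and let the box increase to $\R^d$. We obtain
\[\Phi_t(w):=1-\E_w[e^{-nM_t}]=1-\E\prod_{X\in N^n_t}(1-w(X)).\]
It follows that $\Phi_t(w)\leq1\wedge D_n(t)M(w)$. With the Markov property and monotone convergence, respectively, we get
\begin{equation}\label{dual}
\Phi_{t+s}(w)\leq\E_w[1\wedge D_n(t)M_s],\qquad D_n(t)=\lim_{\ep\downarrow0}\ep^{-1}\Phi_t(\ep\1_{[0,1)^d}).
\end{equation}
In particular $D_n$ is non-increasing.

Fix $a,\lambda>0$. Call an event \emph{small} if $uv_r\leq a$ and \emph{large} otherwise, and let $J=\mu(uv_r>a)$. Let $\zeta^*$ be the merging time of two lineages driven by the small events alone. Set
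\[U(y)=\E_y[e^{-\lambda\zeta^*}],\qquad\kappa=\int U,\qquad\sigma=\inf\{t\,;\,M_t>a\}.\]

\begin{lemma}\label{masslem}
Suppose that $J\geq\lambda/4$ or $\kappa\geq2a$. If $M(w)\leq a$ then
\[\E_w\int_0^\sigma M_t\,dt\leq\frac{4M(w)}\lambda .\]
\end{lemma}
\begin{proof}
Denote the left side by $I$. A large event with $\beta=1$ leaves mass at least $uv_r>a$. So there is at most one such event during $[0,\sigma]$, and it occurs at time $\sigma$. Since $\int\bar w\,dz=M(w)$, the compensation formula gives
\[JI\leq\E_w[M_\sigma;\sigma<\infty]\leq M(w).\]
This proves the lemma when $J\geq\lambda/4$. Assume now that $J<\lambda/4$ and $\kappa\geq2a$, and define
\[H(w)=\iint\big(1-U(x-y)\big)\,w(x)w(y)\,dx\,dy\ \in[0,M(w)^2].\]

First consider small events. Let $f$ be their merging rate, and let $\mathcal A$ be the generator of the pair that they drive, killed on merging. Then $\mathcal A1=-f$ and $\lambda U=\mathcal AU+f$. By the $L^1$ contraction $U$ is integrable, and symmetry gives $\int\mathcal AU=-\int fU$, where we integrate over the separation. Hence
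\begin{equation}\label{res}
\mathcal A(1-U)=-\lambda U,\qquad\int f\,(1-U)=\lambda\kappa .
\end{equation}
Expanding $w'(x)w'(y)$ and using $\beta^2=\beta$, we see that small events give $w(x)w(y)$ the drift
\[\mathcal A(w\otimes w)(x,y)+\int_{uv_r\leq a}d\nu\int dz\;u^2\,\1_B(x)\1_B(y)\,\bar w .\]
Integrate this against $1-U(x-y)$. By the symmetry of $\mathcal A$ and \eqref{res}, small events give $H$ the drift
\begin{equation}\label{drift}
-\lambda\iint U(x-y)w(x)w(y)\,dx\,dy+\lambda\kappa M\ \geq\ \lambda M(\kappa-M).
\end{equation}

Let $\tilde H=H\wedge4a^2$ and suppose that $M\leq a$. After a small event the mass is at most $2a$. So \eqref{drift} is also the drift that small events give to $\tilde H$, and it is at least $\lambda aM$. At any event, $w'\geq(1-u\1_B)w$, and therefore
\[\tilde H(w')-\tilde H(w)\geq-2uM\int_Bw .\]
Thus large events give $\tilde H$ a drift of at least $-2JM^2\geq-\lambda aM/2$. Before time $\sigma$ the total drift is at least $\lambda aM/2$. Since $0\leq\tilde H\leq2aM$, Dynkin's formula yields
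\[\frac{\lambda a}2\,\E_w\int_0^{\sigma\wedge t}M_s\,ds\leq\E_w[\tilde H(w_{\sigma\wedge t})]\leq2aM(w).\]
Let $t\to\infty$.
\end{proof}

\begin{lemma}\label{droplem}
There is $C_1=C_1(d)\geq1$ such that $D_n(t)\leq q$ implies
\[D_n\big(t+16/\gamma(q/C_1)\big)\leq3q/4 .\]
\end{lemma}
\begin{proof}
Put $a=2/q$, $q'=q/C_1$ and $\lambda=\gamma(q')/2$. We first check the hypothesis of Lemma \ref{masslem}. Suppose that $J<\lambda/4$. As $h$ is bounded, there is $\rho>0$ with $\Gamma(\lambda,\rho)=q'$. As $\lambda$ is not admissible for $q'$,
\[\lambda<\varphi(q',\rho)\leq J+q'g,\qquad\text{where }g=\int_{r>\rho,\ uv_r\leq a}uv_r\,d\mu .\]
So $g/\lambda\geq1/(2q')$. Deleting the large events lowers $h$ by at most $J$, and so at most doubles $\Gamma(\lambda,\rho)$. Apply the flag coupling and Lemma \ref{pairlem}(i) to the small events. This gives $\kappa\geq\frac12\int\P_y[\zeta<\e]\,dy\geq c/q'$, which is at least $2a$ if $C_1$ is large enough.

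Let $M(w)\leq a$ and $s=8/\lambda$. The quantity
\[\E_w[M_s;\sigma>s]=M(w)-\E_w[M_\sigma;\sigma\leq s]\]
is non-increasing as a function of time, so by Lemma \ref{masslem} it is at most $M(w)/2$. Also $\P_w[\sigma\leq s]\leq\frac q2\E_w[M_\sigma;\sigma\leq s]$. Therefore
\[\E_w[1\wedge qM_s]\leq q\,\E_w[M_s;\sigma>s]+\P_w[\sigma\leq s]\leq\frac q2\big(M(w)+\E_w[M_s;\sigma>s]\big)\leq\frac{3q}4M(w).\]
The result follows from \eqref{dual}.
\end{proof}

\begin{lemma}\label{upperlem}
For all $t>0$, $D_n(t)\leq CV_n(t/C)$.
\end{lemma}
\begin{proof}
Let $q_j=(3/4)^jn$ and $t_j=\sum_{i<j}16/\gamma(q_i/C_1)$, so that $t_j\to\infty$. By Lemma \ref{droplem}, $D_n(t_j)\leq q_j$. If $t_j\leq t<t_{j+1}$ then, as $\gamma$ is non-decreasing,
\[t\leq C\int_{q_{j+1}/C_1}^{n}\frac{dq}{q\gamma(q)}.\]
Hence $V_n(t/C)\geq q_{j+1}/C_1\geq3D_n(t)/(4C_1)$.
\end{proof}

\subsection{Occupied cubes}

Assume {\HI}, and let $p(t,b)$ be the probability that $N^n_t$ gives no mass to a given cube of side $b$.

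\begin{lemma}\label{steplem}
Let $\ep=\theta/(20+32A)$. For all $t\geq0$, $b>0$, even integers $m\geq2$ and $0\leq\tau\leq\ep\log m/\gamma(b^{-d})$,
\[p(t+\tau,mb)\leq C\big(p(t,b)+m^{-\ep}\big).\]
\end{lemma}
\begin{proof}
We may assume $m\geq6$. Let $q=b^{-d}$, $\lambda=2\gamma(q)$ and $Q=[0,mb)^d$, and choose $\rho$ satisfying \eqref{adm}. Note that $\lambda\tau\leq2\ep\log m$. In this proof an event is large if $uv_r>1/q$ and small otherwise.

A \emph{cell} is a cube $2bi+[0,b)^d$ with $i\in\Z^d$. In each cell $\Delta$ which is occupied at time $t$, select the block with lexicographically least position $x_\Delta$. The selected points are at mutual distances at least $b$. Let $I_\Delta$ be the indicator that the selected lineage is marked by no large event during $(t,t+\tau]$ and lies in $Q$ at time $t+\tau$. Set $S=\sum_\Delta I_\Delta$, so that $p(t+\tau,mb)\leq\P[S=0]$. Let $\mathcal G$ be generated by the configuration at time $t$ and the large events in $(t,t+\tau]$. We estimate two conditional moments of $S$. By consistency, they involve only systems of one and two lineages.

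\textsc{Part 1: the conditional mean.} Let $Y$ be a lineage started at $0$, driven by small events only and independent of $\mathcal G$. Let $W_\Delta$ be the product of $1-u$ over the large events $(t+s,z,r,u)$ with $s\leq\tau$ and $x_\Delta+Y_s\in B(z,r)$. Then
\[\E[S\,|\,\mathcal G]=\E\Big[\sum_\Delta\1\{x_\Delta+Y_\tau\in Q\}\,W_\Delta\,\Big|\,\mathcal G\Big].\]
Given $Y$ and the configuration at time $t$, the exponential formula shows that $W_\Delta^{-\theta}$ has mean
\[\exp\Big(\tau\int_{uv_r>1/q}\frac{(1-u)^{-\theta}-1}{u}\,d\mu\Big).\]
Every radius with $v_r>1/q$ exceeds $\rho$. For $u\leq1/2$ the integrand is at most $2$, so this part of the integral is at most $2\varphi(q,\rho)$. By {\HI}, the part with $u>1/2$ is at most
\[2A\,\mu(v_r>1/q,\ u>1/2)\leq4A\,\varphi(q,\rho).\]
The mean is therefore at most $m^{2\ep(2+4A)}$. By Markov's inequality and the choice of $\ep$, the conditional probability that $W_\Delta<m^{-1/4}$ is at most $m^{-\ep}$.

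The number of cells contained in $Q-Y_\tau$ lies between $(m/4)^d$ and $m^d$. Let $S'$ count those among them which are empty at time $t$ or have $W_\Delta<m^{-1/4}$. Then
\[\E[S']\leq m^d\big(p(t,b)+m^{-\ep}\big),\qquad\E[S\,|\,\mathcal G]\geq m^{-1/4}\big((m/4)^d-\E[S'\,|\,\mathcal G]\big).\]
Using Markov's inequality once more,
\begin{equation}\label{mean}
\P\Big[\E[S\,|\,\mathcal G]<\tfrac12\,4^{-d}m^{d-1/4}\Big]\leq C\big(p(t,b)+m^{-\ep}\big).
\end{equation}
Also $\E[S]\leq m^d$, since at most $m^d$ cells meet a translate of $Q$.

\textsc{Part 2: the conditional variance.} Take distinct occupied cells $\Delta,\Delta'$. Until one of their lineages is marked by a large event, the two follow the pair driven by small events. Construct this pair by the flag coupling, independently of the large events. On $\{\zeta>\tau\}$ it is unmerged and agrees with the independent pair, and large events mark its two members independently. Hence
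\[\E[I_\Delta I_{\Delta'}\,|\,\mathcal G]\leq\E[I_\Delta\,|\,\mathcal G]\,\E[I_{\Delta'}\,|\,\mathcal G]+\omega(\Delta,\Delta',Q).\]
Here $\omega(\Delta,\Delta',Q)$ is the probability, given the starting points, that $\zeta\leq\tau$ and the first member of the small-event pair ends in $Q$.

The law of the selected points is invariant under $mb\Z^d$, because $m$ is even. The translates of $Q$ by this lattice partition $\R^d$. Translating each $\Delta$ into $Q$, we get
\begin{equation}\label{transport}
\E\sum_{\Delta}\sum_{\Delta'\neq\Delta}\omega(\Delta,\Delta',Q)=\E\sum_{\Delta\subseteq Q}\ \sum_{\Delta'\neq\Delta}\P_{x_\Delta-x_{\Delta'}}[\zeta\leq\tau],
\end{equation}
where all sums are over occupied cells.

Apply Lemma \ref{pairlem}(ii) to the small events, with the rate $\lambda_*=\lambda/(1+\lambda\tau)$. Since $\lambda_*\tau\leq1$, we have $\P_y[\zeta\leq\tau]\leq3\,\P_y[\zeta<\e]$. For small events $g\leq\varphi(q,\rho)/q\leq\lambda/q$. Deleting the large events increases $\Gamma$, and
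\[\Gamma(\lambda_*,\rho)\geq\frac{\lambda_*}\lambda\,\Gamma(\lambda,\rho)\geq\frac q{1+\lambda\tau}.\]
So $\P_y[\zeta\leq\tau]$ is bounded by a unimodal function of integral at most $C(1+\lambda\tau)b^d$. By \eqref{pack}, each inner sum on the right of \eqref{transport} is at most $C(1+\lambda\tau)$. Adding the diagonal terms, we obtain
\[\E\big[\operatorname{Var}(S\,|\,\mathcal G)\big]\leq Cm^d\log m .\]

By the conditional Chebyshev inequality, the probability that $S=0$ and the event in \eqref{mean} fails is at most $Cm^{1/2-d}\log m\leq Cm^{-\ep}$. Together with \eqref{mean} this proves the lemma.
\end{proof}

\begin{lemma}\label{lowerlem}
Let $c_1=\ep/(6d)$. For each $\delta>0$ there is $K=K(\delta,d,\theta,A)\geq1$ such that $p(t,b)\leq\delta$ whenever
\[n\geq K^3b^{-d}\quad\text{and}\quad t\leq c_1\int_{Kb^{-d}}^n\frac{dq}{q\gamma(q)}.\]
\end{lemma}
\begin{proof}
For an integer $L\geq1$ set $K=2^{dL}$ and
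\[m_j=2^{L2^j},\qquad b_0=b,\qquad b_{j+1}=\frac{b_j}{m_j},\qquad q_j=b_j^{-d},\qquad\tau_j=\frac{\ep\log m_j}{\gamma(q_{j+1})}.\]
Then $q_1=Kb^{-d}$ and $q_2=K^3b^{-d}$, so there is $\ell\geq1$ with $q_{\ell+1}\leq n<q_{\ell+2}$. The sample is Poisson, so
\[p(0,b_\ell)=e^{-n/q_\ell}\leq e^{-m_\ell}\leq m_\ell^{-\ep}.\]
Apply Lemma \ref{steplem} to pass from scale $b_{j+1}$ to scale $b_j$, for $j=\ell-1,\ldots,0$, using a time step of at most $\tau_j$. For every $t\leq\sum_{j<\ell}\tau_j$ this gives
\[p(t,b)\leq\sum_{j\geq0}C^{j+1}2^{-\ep L2^j}.\]
The right side is at most $\delta$ if $L$ is large. Finally, $\log(q_{j+3}/q_{j+1})=6d\log m_j$ and $\gamma$ is non-decreasing, so
\[\sum_{j<\ell}\tau_j\geq c_1\sum_{j<\ell}\int_{q_{j+1}}^{q_{j+3}}\frac{dq}{q\gamma(q)}\geq c_1\int_{q_1}^n\frac{dq}{q\gamma(q)}.\qedhere\]
\end{proof}

\subsection{Proof of Theorems \ref{phasethm}, \ref{speedthm} and Corollary \ref{mfcor}}\label{finalsec}

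We return to general $\nu$. If $\nu$ satisfies {\HI}, then so does each $\nu_k$, with the same constants.

\medskip\noindent\textbf{The speed on $\R^d$.} Let $n<\infty$. Lemma \ref{upperlem} applies to each $\nu_k$. Since $\gamma_k\uparrow\gamma$, the function $V_n$ of $\nu_k$ converges pointwise to that of $\nu$. Lemma \ref{limlem} now gives the upper bound.

Since $\gamma_k\leq\gamma$, Lemma \ref{limlem} also shows that Lemma \ref{lowerlem} holds for $\nu$. Take $\delta=1/2$, and choose $b$ with $K^3b^{-d}=V_n(t/c_1)$. Both hypotheses of Lemma \ref{lowerlem} hold, so
\[D_n(t)\geq\tfrac12b^{-d}=V_n(t/c_1)/(2K^3).\]
The case $n=\infty$ follows by monotone convergence.

\medskip\noindent\textbf{The criterion on $\R^d$.} If \eqref{test} holds then $V_\infty(t)<\infty$ for all $t>0$, so $D(t)<\infty$. If \eqref{test} fails, then for any $t,b,\delta$ the hypotheses of Lemma \ref{lowerlem} hold for large $n$. So, under {\HI}, almost surely every dyadic cube contains a block at time $t$. Every non-empty open set contains infinitely many disjoint dyadic cubes.

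\medskip\noindent\textbf{The torus.} Two changes are needed. First, the integral in \eqref{energy} becomes a sum over $2\pi\Z^d$. The term $\xi=0$ equals $1$, and by \eqref{pack} the other terms sum to at most $C\Gamma$. So Lemma \ref{pairlem}(i) holds with $1+\Gamma$ in place of $\Gamma$, and Lemma \ref{droplem} holds for $q\geq C_1$. Stopping the iteration in Lemma \ref{upperlem} when $q_j<C_1$, we get $D_n(t)\leq C(1+V_n(t/C))$.

Second, a union bound over the lifts of $Z$ to $\R^d$ shows that Lemma \ref{pairlem}(ii) holds with the periodisation of $F$. We use only dyadic side lengths at most $1$. The lifts of the selected points are again at mutual distances at least $b$, so \eqref{pack} applies. Lemmas \ref{steplem} and \ref{lowerlem} follow as before. If $V_\infty(t/c_1)$ is finite and exceeds $K^3$, then rounding $b$ up to a dyadic value costs a factor of at most $2^d$ in the lower bound. If it is at most $K^3$, we use $D(t)\geq1$. This completes the proofs of Theorems \ref{phasethm} and \ref{speedthm}.\hfill$\square$

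\medskip\noindent\textbf{Dimension $d\geq3$.} Since $e^{-x}-1+x\asymp x\wedge x^2$, we have $\psi(q)\asymp q\varphi(q,0)$ in every dimension. By \eqref{crude} it suffices to show that $\varphi(q,0)\leq4\gamma(q)$.

Let $\lambda,\rho$ satisfy \eqref{adm} and put $\Sigma=\int_{r\leq\rho}r^2d\mu$. If $\Sigma=0$ then $\varphi(q,0)\leq\lambda$. Otherwise $h(s)\geq\Sigma/s^2$ for $s\geq\rho$, and so
\[q\leq\Gamma(\lambda,\rho)\leq\frac d{d-2}\,\frac{\lambda\rho^2}{\Sigma\,v_\rho}.\]
As $v_r\leq v_\rho r^2/\rho^2$ for $r\leq\rho$, we get $\varphi(q,0)\leq\varphi(q,\rho)+qv_\rho\Sigma/\rho^2\leq4\lambda$.

\medskip\noindent\textbf{Dimension $d\leq2$.} Take $u\equiv1/2$ and
\[\mu(dr)=\sum_{j\geq1}2^{-j}r_j^{-d}\,\delta_{r_j}(dr),\qquad r_1=1/4,\quad r_{j+1}\leq r_j/4 .\]
Then {\HL} and \eqref{uniq} hold. For $4^{j-1}<q\leq4^j$, the $j$th atom gives $\varphi(q,0)\geq c\,2^{-j}q\geq c\sqrt q$. So \eqref{mf} holds.

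Let $\lambda_j=\sum_{i\leq j}2^{-i}r_i^{-d}$. Then $\varphi(q,r_{j+1})\leq\lambda_j$ for all $q$. Because $d\leq2$, we have $h(s)\leq\lambda_j+s^{-d}$ for $s\geq r_{j+1}$, whatever the later radii are. Thus
\[\Gamma(\lambda_j,r_{j+1})\geq d\int_{r_{j+1}}^\infty\frac{\lambda_j}{2\lambda_j+s^{-d}}\,\frac{ds}{s\,v_s}.\]
The right side diverges as $r_{j+1}\downarrow0$, so we can choose $r_{j+1}$ inductively to make it exceed $e^{j\lambda_j}$. Then $\gamma\leq\lambda_j$ on $[1,e^{j\lambda_j}]$, and the integral in \eqref{test} is at least $j$ for every $j$. Theorem \ref{phasethm} completes the proof of Corollary \ref{mfcor}.\hfill$\square$

\section{The case $u\equiv1$}\label{fullsec}

We work under the hypotheses of Theorem \ref{fullthm} and write $\bar\mu(\ep)=\mu(r>\ep)$. Constants may now depend on $\nu$ and on the times considered, but never on $k$. Order the sample by level, so that the starting points are independent and uniform. The number of blocks formed by the first $m$ lineages converges in law as $k\to\infty$, along the chosen subsequence. In the limit it increases to $N_t(\T^d)$ as $m\to\infty$. So it suffices to prove bounds under $\nu_k$ which are uniform in large $k$.

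Let $Y$ be the displacement, lifted to $\R^d$, of a lineage driven only by events of radius at most $\ep$. It is symmetric and has jumps of size at most $2\ep$. Applying the exponential martingale inequality to each coordinate gives, for $0<\vartheta\leq1/\ep$,
\begin{equation}\label{expo}
\P\Big[\sup_{s\leq t}|Y_s|>x\Big]\leq2d\exp\Big(-\frac{\vartheta x}{\sqrt d}+Ct\vartheta^2\int_{r\leq\ep}r^2\,d\mu\Big).
\end{equation}

\begin{lemma}\label{coverlem}
For $\ep,x>0$, let $\mathcal C(\ep,x)$ be the event that every ball of radius $x$ in $\T^d$ is contained in the ball of some event in $(0,t]$ of radius greater than $\ep$. Then $\P[N_t(\T^d)<\infty]\geq\P[\mathcal C(\ep,x)]$.
\end{lemma}
\begin{proof}
Say that an event has \emph{rank} $i$ if $2^{-i-1}<r\leq2^{-i}$. By {\HL}, the mean number of such events in $(0,t]$ is at most $C2^{(d+2)i}$. From the parent point of each one, start a path which is moved only by later events of rank at least $i$. Call the event \emph{bad} if this path moves further than $i^{-2}$ by time $t$. By \eqref{expo} with $\vartheta=2^{\eta i/2}$, the mean number of bad events of rank $i$ is at most
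\[C2^{(d+2)i}\exp\big(-c\,2^{\eta i/2}i^{-2}\big),\]
which is summable. Given $\delta>0$, choose $i_0$ such that $2^{-i_0}\leq\ep$, such that $\sum_{i\geq i_0}(2^{1-i}+i^{-2})<x$, and such that with probability at least $1-\delta$ there is no bad event of rank at least $i_0$.

Suppose that there is no such bad event and that $\mathcal C(\ep,x)$ holds. Consider a lineage marked only by events of rank at least $i_0$ up to time $t$. List its first event, and then each of its events whose rank is smaller than all its previous ranks. From one listed event to the next, it follows the path attached to the former. The listed ranks are distinct, so the lineage stays within distance less than $x$ of its starting point. But then it is marked by an event of radius greater than $\ep$, a contradiction.

So every lineage is marked by an event of radius greater than $2^{-i_0}$. The number of blocks is at most the number of these events. That number is finite, and its law does not depend on $m$ or on large $k$. Let $k\to\infty$, then $m\to\infty$, then $\delta\to0$.
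\end{proof}

\begin{lemma}\label{survlem}
If $0<t<t_0$ then $\P[N_t(\T^d)=\infty]>0$.
\end{lemma}
\begin{proof}
Suppose first that $\mu$ has finite total mass $|\mu|$. The fraction of the first $m$ lineages that are never marked has mean at least $e^{-t|\mu|}$. With probability at least $\frac12e^{-t|\mu|}$ there are then at least $\frac m2e^{-t|\mu|}$ blocks, and the result follows.

Now let $\mu$ be infinite. Choose $t'\in(t,t_0)$ and $\alpha\in(0,d)$ such that $e^{t'\bar\mu(\ep)}\leq C\ep^{-\alpha}$ for all $\ep\leq\sqrt d$. Choose $\delta>0$ with $d(1-\delta)>\alpha$. Fix $\ep<1/4$ and $k>1/\ep$. Let $A_i$ be the event that lineage $i$ is marked by no event of radius greater than $\ep$ during $(0,t']$. Then $\P[A_i]=e^{-t'\bar\mu(\ep)}$, and
\[\frac{\P[A_1\cap A_2]}{\P[A_1]^2}=\E\exp\int_0^{t'}f_\ep(X_s-X'_s)\,ds,\]
where $(X,X')$ is the pair driven by the events of radius at most $\ep$. Note that $f_\ep(y)\leq\bar\mu(\ep\vee\frac{|y|}2)$, so the exponential is always at most $C\ep^{-\alpha}$.

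Summing over dyadic ranges gives $\int_{r\leq\ep}r^2d\mu\leq C\ep^2\log(1/\ep)$. By \eqref{expo} with $\vartheta=1/\ep$, the probability that $X$ or $X'$ moves further than $\ep^{1-\delta}$ is at most $C\ep^{-C}\exp(-c\ep^{-\delta})\leq C\ep^\alpha$. The initial separation $y$ is uniform, so $|y|\leq4\ep^{1-\delta}$ also has probability at most $C\ep^\alpha$. Outside these events the separation stays at least $|y|/2$, and the exponential is at most $C|y|^{-\alpha}$, which is integrable. Hence $\P[A_1\cap A_2]\leq C\,\P[A_1]^2$. By the second moment method,
\[\P\Big[\bigcup_{i\leq m}A_i\Big]\geq c_2>0\qquad\text{for }m\geq e^{t'\bar\mu(\ep)},\]
where $c_2$ does not depend on $\ep$ or $k$.

Each block present at time $t$ avoids the events of radius greater than $\ep$ until time $t'$ with probability $e^{-(t'-t)\bar\mu(\ep)}$. So, for any $K$, the first $m$ lineages form more than $K$ blocks at time $t$ with probability at least $c_2-Ke^{-(t'-t)\bar\mu(\ep)}$. Let $k\to\infty$ and then $\ep\to0$. We obtain $\P[N_t(\T^d)>K]\geq c_2$ for all $K$.
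\end{proof}

\begin{proof}[Proof of Theorem \ref{fullthm}]
For $\delta\in(0,1)$ and $\ep<1/4$, take a $(\delta\ep/2)$-net of $\T^d$ with at most $C(\delta\ep)^{-d}$ points. Call a net point \emph{deep} if it lies in $B(z,(1-\delta)r)$ for some event in $(0,t]$ with $r>\ep$. It fails to be deep with probability $\exp(-t(1-\delta)^d\bar\mu(\ep))$. If all net points are deep, then $\mathcal C(\ep,\delta\ep/2)$ holds.

When $\bar\mu(\ep)>0$ this has positive probability, by Harris' inequality. So Lemma \ref{coverlem} gives $\P[N_t(\T^d)<\infty]>0$ for all $t>0$. If $t>t_0$, choose $\delta$ with $t(1-\delta)^d>t_0$. Then
\[\liminf_{\ep\downarrow0}\ \ep^{-d}\exp\big(-t(1-\delta)^d\bar\mu(\ep)\big)=0,\]
and a union bound and Lemma \ref{coverlem} give $\P[N_t(\T^d)<\infty]=1$. Lemma \ref{survlem} supplies the remaining claim.
\end{proof}

\section{Power laws}\label{exsec}

We verify Example \ref{powerex}, with constants depending on $d,\alpha,\beta$. For large $q$ we have $\mu(uv_r>1/q)\asymp q^{\alpha/(d+\beta)}$. If $\alpha<d+\beta$ then $\varphi(q,0)$ has the same order, so \eqref{crude} gives $\gamma(q)\asymp q^{\alpha/(d+\beta)}$.

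Otherwise $d=1$, $\alpha\geq1+\beta$ and $\varphi(q,0)=\infty$, so \eqref{adm} requires $\rho>0$. Since $h(s)\asymp s^{-\alpha}$ for $s\leq1/4$, \eqref{crude} gives $\gamma(q)\leq Cq^\alpha$. If $\alpha=1$ then $\beta=0$, and \eqref{crude} also gives the matching lower bound. If $\alpha>1$ then $\Gamma(\lambda,\rho)\leq C(1+\lambda^{1/\alpha})$ for all $\rho>0$, so again $\gamma(q)\geq cq^\alpha$. In each case the stated order of $D(t)$ follows from Theorem \ref{speedthm}.

\begin{thebibliography}{99}\small
\bibitem{ABL} O.~Angel, N.~Berestycki and V.~Limic. Global divergence of spatial coalescents. \emph{Probab. Theory Related Fields} 152 (2012).
\bibitem{BMS} C.~Barnes, L.~Mytnik and Z.~Sun. On the coming down from infinity of coalescing Brownian motions. \emph{Ann. Probab.} 52 (2024).
\bibitem{BEV} N.~H.~Barton, A.~M.~Etheridge and A.~V\'eber. A new model for evolution in a spatial continuum. \emph{Electron. J. Probab.} 15 (2010).
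\bibitem{BBL} J.~Berestycki, N.~Berestycki and V.~Limic. The $\Lambda$-coalescent speed of coming down from infinity. \emph{Ann. Probab.} 38 (2010).
\bibitem{BeEV} N.~Berestycki, A.~M.~Etheridge and A.~V\'eber. Large scale behaviour of the spatial $\Lambda$-Fleming-Viot process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).
\bibitem{BL} J.~Bertoin and J.-F.~Le Gall. Stochastic flows associated to coalescent processes III: limit theorems. \emph{Illinois J. Math.} 50 (2006).
\bibitem{BE} H.~Bierm\'e and A.~Estrade. Covering the whole space with Poisson random balls. \emph{ALEA} 9 (2012).
\bibitem{BG} M.~Bramson and D.~Griffeath. Asymptotics for interacting particle systems on $\Z^d$. \emph{Z. Wahrsch. Verw. Gebiete} 53 (1980).
\bibitem{CE} J.~A.~Chetwynd-Diggle and A.~M.~Etheridge. SuperBrownian motion and the spatial Lambda-Fleming-Viot process. \emph{Electron. J. Probab.} 23 (2018).
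\bibitem{CP} J.~T.~Cox and E.~A.~Perkins. Rescaling the spatial Lambda-Fleming-Viot process and convergence to super-Brownian motion. \emph{Electron. J. Probab.} 25 (2020).
\bibitem{DK} P.~Donnelly and T.~G.~Kurtz. Particle representations for measure-valued population models. \emph{Ann. Probab.} 27 (1999).
\bibitem{El} Y.~El H\'elou. Recouvrement du tore $T^q$ par des ouverts al\'eatoires et dimension de Hausdorff de l'ensemble non recouvert. \emph{C. R. Acad. Sci. Paris} 287 (1978).
\bibitem{Et} A.~M.~Etheridge. Drift, draft and structure: some mathematical models of evolution. \emph{Banach Center Publ.} 80 (2008).
\bibitem{EK} A.~M.~Etheridge and T.~G.~Kurtz. Genealogical constructions of population models. \emph{Ann. Probab.} 47 (2019).
\bibitem{EMS} S.~N.~Evans, B.~Morris and A.~Sen. Coalescing systems of non-Brownian particles. \emph{Probab. Theory Related Fields} 156 (2013).
\bibitem{Fr} N.~Freeman. The Segregated $\Lambda$-coalescent. \emph{Ann. Probab.} 43 (2015); arXiv:1109.4363.
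\bibitem{GH} A.~Greven and F.~den Hollander. Continuum hierarchical Cannings process: I. Construction, duality and dichotomy. arXiv:2611.12641 (2026).
\bibitem{LS} V.~Limic and A.~Sturm. The spatial $\Lambda$-coalescent. \emph{Electron. J. Probab.} 11 (2006).
\bibitem{Pi} J.~Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27 (1999).
\bibitem{Pr} W.~E.~Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.} 9 (1981).
\bibitem{Sa} S.~Sagitov. The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} 36 (1999).
\bibitem{Sc} J.~Schweinsberg. A necessary and sufficient condition for the $\Lambda$-coalescent to come down from infinity. \emph{Electron. Comm. Probab.} 5 (2000).
\bibitem{Sh} L.~A.~Shepp. Covering the circle with random arcs. \emph{Israel J. Math.} 11 (1972).
\bibitem{VW} A.~V\'eber and A.~Wakolbinger. The spatial Lambda-Fleming-Viot process: an event-based construction and a lookdown representation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015).
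\bibitem{Zh} Y.~Zhou. The higher-dimensional Shepp problem: an exact criterion for random ball coverings of tori. arXiv:2609.02156 (2026).
\end{thebibliography}
\end{document}
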